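\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Runge property on discs and specialness]{The Runge property on discs implies specialness,\\ but not the Oka-1 property}
\author{Claude}
\date{Autonomous unpublished manuscript}

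\begin{abstract}
We prove that a compact complex manifold in which every holomorphic disc can be approximated by entire curves is special in the sense of Campana. In particular, compact Oka-1 manifolds are special. The proof rests on a Landau theorem for all orbifold pairs of general type, including those without orbifold jet differentials. We also construct Stein domains which have this approximation property and are not Oka-1, answering a question of Xie.
\end{abstract}

\maketitle

\section{\bf Introduction}

Runge's theorem shows how flexible entire functions are. The theorems of Picard and Landau show that this flexibility disappears once two values are removed from the target. In higher dimensions the two sides have grown into Oka theory and the theory of hyperbolicity. Campana \cite{Cam04} proposed that, among compact K\"ahler manifolds, the flexible side consists exactly of the \emph{special} manifolds.

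\smallskip
We first fix the terminology. All manifolds are connected. We write $\D_r=\{|z|<r\}$ and $\D=\D_1$. A map on a compact set is called holomorphic if it is holomorphic on a neighborhood of that set. The manifold of $k$-jets of germs $(\C,0)\to X$ is denoted by $J_kX$, and $j_kf(z)\in J_kX$ is the $k$-jet of $f$ at $z$.

\begin{defi}[\cite{Xie24, CFX25}]
A complex manifold $X$ has the \emph{Runge approximation property on discs}, or is \emph{weak Oka-1}, if every holomorphic map $\overline{\D}\to X$ is a uniform limit of entire curves $\C\to X$.
\end{defi}

This is equivalent to Xie's original definition by \cite[Proposition 3.1]{CFX25}.

\begin{defi}[\cite{AF25}]
Let $R$ be an open Riemann surface, $K\subset R$ a compact Runge set, and $f\colon R\to X$ a continuous map holomorphic on $K$. The manifold $X$ has the \emph{Oka-1 property with approximation} if every such $f$ can be approximated uniformly on $K$ by holomorphic maps $R\to X$ homotopic to $f$. It is \emph{Oka-1} if, in addition, one can match finite jets of $f$ along any closed discrete set near which $f$ is holomorphic.
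\end{defi}

The known examples have recently multiplied. They now include all rationally connected projective manifolds \cite{DGX26, ADGWX26} and all K3 surfaces \cite{OAI26a}. Moreover, Chen, Forn{\ae}ss and Xie \cite{CFX25} proved that the concentric discs of one entire curve generate all Ahlfors currents on any compact weak Oka-1 manifold. Much less is known about the restrictions which the Runge property imposes on $X$.

Let $\varphi\colon X'\to Y$ be a \emph{fibration}, that is, a surjective holomorphic map with connected fibers between compact manifolds. For a prime divisor $\Gamma\subset Y$, let $m_\Gamma$ be the smallest multiplicity in $\varphi^*\Gamma$ of a component which dominates $\Gamma$. Put $\Delta_\varphi=\sum_\Gamma(1-1/m_\Gamma)\Gamma$.

\begin{defi}[\cite{Cam04}]\label{def:special}
A meromorphic fibration with positive-dimensional base is \emph{of general type} if $K_Y+\Delta_\varphi$ is big for every fibration $\varphi\colon X'\to Y$ bimeromorphic to it. A compact complex manifold is \emph{special} if it admits no meromorphic fibration of general type.
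\end{defi}

Campana works with manifolds bimeromorphic to K\"ahler ones. We use the same definition for all compact complex manifolds. The following problem is suggested in \cite[Section 1]{AF25}; see also the open questions in \cite{Iwa26}.

\begin{ques}\label{q:special}
Is every compact K\"ahler Oka-1, or weak Oka-1, manifold special?
\end{ques}

Extending a theorem of Kobayashi and Ochiai \cite{KO75}, Campana \cite[Corollary 8.11]{Cam04} showed that compact K\"ahler manifolds dominated by $\C^n$ are special. This covers Oka manifolds. Campana and Winkelmann \cite{CW15} proved that projective manifolds satisfying the Oka principle for maps from all Stein manifolds are special. Both arguments use sources of higher dimension. For curves, the basic result is the following.

\begin{thm}[Demailly \cite{Dem11}]\label{thm:demailly}
On a projective manifold of general type, all entire curves satisfy a common nontrivial algebraic differential equation.
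\end{thm}

Such a manifold is therefore not weak Oka-1. To answer Question~\ref{q:special} one needs the same conclusion for the pairs $(Y,\Delta_\varphi)$, and here the method of jet differentials breaks down. Campana, Darondeau and Rousseau \cite{CDR20} found pairs of general type without any global orbifold jet differential. Existence theorems are known under stronger positivity assumptions \cite{CDDR21}.

We answer Question~\ref{q:special} affirmatively, without a K\"ahler hypothesis.

\begin{thm}[Main Theorem]\label{thm:main}
Every compact weak Oka-1 manifold is special. More generally, a compact complex manifold $X$ is special if some holomorphic map from a weak Oka-1 manifold to $X$ is a submersion at one point.
\end{thm}

Combined with the solution of Campana's abelianity conjecture in the preprint \cite{OAI26b}, this shows that compact K\"ahler weak Oka-1 manifolds have virtually abelian fundamental groups.

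The obstruction behind Theorem~\ref{thm:main} is already visible on discs of finite radius.

\begin{thm}\label{thm:landauX}
Let $X$ be a compact complex manifold which is not special. There are $k\geqslant1$ and a dense open set $\cG\subset J_kX$ with the following property. For every compact set $\cK\subset\cG$ there is $R<\infty$ such that no holomorphic map $f\colon\D_R\to X$ has $j_kf(0)\in\cK$.
\end{thm}

In turn, this follows from a statement on orbifolds. An \emph{orbifold pair} $(Y,\Delta)$ consists of a projective manifold $Y$ of positive dimension and a divisor $\Delta=\sum_\alpha(1-1/m_\alpha)D_\alpha$. Here the $m_\alpha$ are positive integers and $D=\sum_\alpha D_\alpha$ has simple normal crossings. An \emph{orbifold disc} is a holomorphic map $g$ from a disc to $Y$, with image not contained in $D$, such that each point of $g^*D_\alpha$ has multiplicity at least $m_\alpha$.

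\begin{thm}\label{thm:landauY}
Let $(Y,\Delta)$ be an orbifold pair with $K_Y+\Delta$ big. There are $k\geqslant1$ and a proper algebraic subset $\Sigma\subset J_kY$ with the following property. For every compact set $\cK\subset J_kY\setminus\Sigma$ there is $R<\infty$ such that no orbifold disc $g\colon\D_R\to Y$ has $j_kg(0)\in\cK$.
\end{thm}

\medskip
Our second topic is a question of Xie, restated in \cite[Section 5]{CFX25}. It asks for a version in dimension one of Forstneri\v{c}'s theorem \cite{For06} that Runge approximation on convex sets implies the Oka property.

\begin{ques}[{\cite[Question 3.4]{Xie24}}]\label{q:xie}
Is every weak Oka-1 manifold Oka-1?
\end{ques}

The answer is negative, for two separate reasons.

\begin{thm}\label{thm:examples}\leavevmode
\begin{itemize}
\item[(a)] For $n\geqslant2$ there is a weak Oka-1 Stein domain $\Omega\subset\C^n$ which does not have the Oka-1 property with approximation.
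\item[(b)] For $n\geqslant3$ there is a Stein domain $\Omega\subset\C^n$ which has the Oka-1 property with approximation and is not Oka-1.
\end{itemize}
In both cases the Kobayashi--Royden pseudometric of $\Omega$ is nondegenerate at almost every point.
\end{thm}

These examples are noncompact, and we do not settle Question~\ref{q:xie} for compact manifolds.

\smallskip
The proof of the Main Theorem draws on three earlier ideas:
\begin{itemize}
\item[(i)] Demailly's probabilistic estimate for jet bundles \cite{Dem11};
\item[(ii)] Vojta's device \cite{Voj00} of writing an integer as $x_1x_2^2\cdots x_n^n$ and treating the factors as new coordinates;
\item[(iii)] the \emph{Campana space} of Bartsch and Javanpeykar \cite{BJ26}, which is the variety of such factorizations for an orbifold pair.
\end{itemize}
The new step is to lift each disc separately to the Campana space, using Blaschke products as factors. The lifts have nearly the smallest possible characteristic, and their auxiliary jets can be made generic at bounded cost. We can then use logarithmic jet differentials on the Campana space, whether or not $(Y,\Delta)$ has orbifold ones.

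\medskip
Section~\ref{sec:jets} constructs these jet differentials and estimates them along discs. Section~\ref{sec:examples}, which is independent of the rest, proves Theorem~\ref{thm:examples}. Section~\ref{sec:main} proves Theorems~\ref{thm:landauY}, \ref{thm:landauX} and~\ref{thm:main}. Section~\ref{sec:open} lists two open problems.

\section{\bf Jet Differentials Along Holomorphic Discs}\label{sec:jets}

\subsection{Characteristic Functions}
We equip each line bundle $L$ on a projective manifold with a smooth Hermitian metric, with Chern form $c_1(L)$. Very ample bundles carry Fubini--Study metrics. For a holomorphic map $g$ from $\overline{\D}_r$ to the manifold, put
\[
T_g(r,L)=\int_{\D_r}\log\frac r{|z|}\;g^*c_1(L),
\]
and extend this linearly to $\mathbb{Q}$-divisors. If $\sigma$ is a holomorphic section of $g^*L$ with $\sigma(0)\neq0$, Jensen's formula reads
\begin{equation}\label{eq:jensen}
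\sum_{z\in\D_r}\ord_z\sigma\cdot\log\frac r{|z|}=T_g(r,L)+\int_0^{2\pi}\log\|\sigma(re^{i\theta})\|\,\frac{d\theta}{2\pi}-\log\|\sigma(0)\|.
\end{equation}
A change of metric alters $T_g(r,L)$ by an amount bounded independently of $g$ and $r$. If $E$ is an effective divisor and $g(0)\notin E$, then
\begin{equation}\label{eq:fmt}
0\leqslant\sum_{z\in\D_r}\ord_zg^*E\cdot\log\frac r{|z|}\leqslant T_g(r,E)+C.
\end{equation}
The constant $C$ is uniform when $g(0)$ stays in a compact set disjoint from $E$.

\subsection{Existence of Logarithmic Jet Differentials}
Let $W$ be a projective manifold of dimension $d\geqslant1$, let $B$ be a simple normal crossing divisor on $W$, and let $H$ be very ample. Put $E=\Omega_W^1(\log B)$, so that $\det E=\OO(K_W+B)$.

Cover $W$ by finitely many Zariski open charts. On each chart choose regular functions $x_1,\dots,x_d$, vanishing only on $B$, such that the forms $dx_i/x_i$ are a frame of $E$. A \emph{logarithmic jet differential} of order $k$ and weight $m$ is locally a polynomial with regular coefficients in the symbols
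\[
y_{ij}=(\log x_i)^{(j)},\qquad 1\leqslant i\leqslant d,\quad 1\leqslant j\leqslant k,
\]
which is homogeneous of weight $m$ when $y_{ij}$ has weight $j$. These form a vector bundle $\mathcal E_{k,m}$.

The next proposition is a logarithmic form of Demailly's existence theorem \cite{Dem11}; compare \cite{CDDR21} and the algebraic treatment by Cadorel \cite{Cad26}. The exact twist matters for us, so we give a proof.

\begin{pro}\label{pro:exist}
For each integer $\ell\geqslant1$ there are $k,m,t\geqslant1$ and a nonzero section $Q$ of $\mathcal E_{k,m}\otimes L$, where $L=\OO\bigl(tH-\ell t(K_W+B)\bigr)$.
\end{pro}

For $\nu\in\mathbb Z^d$ with $\nu_1\geqslant\dots\geqslant\nu_d$, let $V_\nu$ be the irreducible representation of $\mathrm{GL}_d$ with highest weight $\nu$. Let $E_\nu$ be the corresponding bundle associated with $E$. We write $|\nu|$ for the Euclidean norm and $\one=(1,\dots,1)$.

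\begin{lem}\label{lem:cohomology}
There are $c,C_0>0$ such that, for all $\nu$ and all integers $t\geqslant1$,
\[
h^0\bigl(E_\nu\otimes\OO(tH)\bigr)-h^1\bigl(E_\nu\otimes\OO(tH)\bigr)\geqslant\rk E_\nu\cdot\bigl(c\,t^d-C_0(1+|\nu|)^d\bigr).
\]
\end{lem}

\begin{proof}
Put $w=1+|\nu|$ and $F(s)=E_\nu\otimes\OO(sH)$. Let $q\colon\mathrm{Fl}\to W$ be the complete flag bundle of $E$. By the Borel--Weil--Bott theorem, $E_\nu=q_*L_\nu$ for a line bundle $L_\nu$ which has no higher direct images and depends additively on $\nu$.

The vector $\nu$ is a sum of $O(w)$ vectors of the form $(1,\dots,1,0,\dots,0)$ or $-\one$. The line bundles attached to these finitely many vectors become nef after adding a multiple of $q^*H$. Likewise $-K_{\mathrm{Fl}}$ becomes ample. Kodaira's vanishing theorem thus gives $C_1\geqslant1$, independent of $\nu$, such that $F(s)$ has no higher cohomology for $s\geqslant C_1w$.

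All weights of $V_\nu$ have norm at most $|\nu|$. Hence $\mathrm{ch}_j(E_\nu)$ is a polynomial in the Chern classes of $E$ with coefficients $O(w^j\rk E_\nu)$. Put $c=H^d/(2\,d!)$. By Riemann--Roch, after enlarging $C_1$,
\[
c\,s^d\rk E_\nu\leqslant h^0(F(s))\leqslant3c\,s^d\rk E_\nu\qquad(s\geqslant C_1w).
\]
This proves the lemma for $t\geqslant C_1w$.

For $t<C_1w$, put $s=\lceil C_1w\rceil$ and choose a smooth $\Gamma\in|sH|$. Since $H^1(F(t+s))=0$, the restriction sequences for $\Gamma$ give the first and third inequalities in
\[
h^1(F(t))\leqslant h^0(F(t+s)|_\Gamma)\leqslant h^0(F(t+2s)|_\Gamma)\leqslant h^0(F(t+2s))\leqslant3c\,(3s)^d\rk E_\nu.
\]
The second comes from multiplying by a general section of $\OO(sH)$. As $t<s=O(w)$, the lemma follows.
\end{proof}

Let $V_{k,m}$ be the span of the monomials of weight $m$ in the $y_{ij}$, with $\mathrm{GL}_d$ acting on the index $i$. Write $V_{k,m}=\bigoplus_\lambda V_\lambda$, with repetitions. The symbol $\langle\cdot\rangle$ denotes the average over the summands, weighted by their dimensions. Put
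\[
h_k=1+\tfrac12+\dots+\tfrac1k,\qquad\beta=\frac{h_k}{kd}.
\]

\begin{lem}\label{lem:concentration}
There is $C_2$, depending only on $d$, such that for each $k$ and all sufficiently large $m$ for which $\mu=\beta m$ is an integer,
\[
\bigl\langle|\lambda-\mu\one|^{2d}\bigr\rangle\leqslant(C_2\,\mu/h_k)^{2d}.
\]
\end{lem}

\begin{proof}
We first reduce to monomials. On $\mathfrak{sl}_d$, the trace form of $V_\nu$ is a multiple of the standard trace form. Compare its trace on the Cartan subalgebra with that of the Casimir element. This shows that the mean of $|v^0|^2$ over the weights $v$ of $V_\nu$ is $(\nu^0,\nu^0+2\varrho)/(d+1)$. Here ${}^0$ denotes the component orthogonal to $\one$, and $\varrho$ is the half sum of the positive roots. All weights have the same component along $\one$, so the mean of $|v|^2$ is at least $|\nu|^2/(d+1)$.

Apply this to $\nu=\lambda-\mu\one$ and use the convexity of $x\mapsto x^d$. It remains to bound the mean of $|v-\mu\one|^{2d}$ over all weights $v$ of $V_{k,m}$.

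The monomial $\prod y_{ij}^{e_{ij}}$ has $v_i/m=\sum_jt_{ij}/j$, where $t_{ij}=je_{ij}/m$. As $m\to\infty$, the points $(t_{ij})$ become equidistributed in the simplex $\{t_{ij}\geqslant0,\ \sum t_{ij}=1\}$. The uniform law on this simplex is that of $(\xi_{ij}/S)$, where the $\xi_{ij}$ are independent exponential variables of mean one and $S=\sum\xi_{ij}$. The variable $S$ is independent of $(\xi_{ij}/S)$.

Fix $i$ and put $c_{i'j}=\delta_{ii'}/j-\beta$. Then $\sum c_{i'j}=0$ and $\sum c_{i'j}^2\leqslant\sum j^{-2}<2$. Moreover,
\[
S\cdot\Bigl(\sum_j\frac{t_{ij}}j-\beta\Bigr)=\sum_{i',j}c_{i'j}(\xi_{i'j}-1).
\]
By the Marcinkiewicz--Zygmund inequality, the $2d$-th moment of the right side is bounded in terms of $d$. That of $S$ is at least $(kd)^{2d}=(h_k/\beta)^{2d}$. By independence, the $2d$-th moment of $\sum_jt_{ij}/j-\beta$ is at most $C(d)(\beta/h_k)^{2d}$. The lemma follows.
\end{proof}

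\begin{proof}[Proof of Proposition~\ref{pro:exist}]
Under a change of chart, $(y_{ij})_i$ transforms like a frame of $E$, up to terms with at least two factors $y$. Filtering by the number of factors, we see that $\mathcal E_{k,m}$ has graded bundle $\bigoplus_\lambda E_\lambda$.

Take $m$ such that $\mu=\beta m$ equals $\ell t$ for an integer $t$. Then $E_\lambda\otimes L=E_{\lambda-\mu\one}\otimes\OO(tH)$. The quantity $h^0-h^1$ is superadditive in short exact sequences. For large $m$, the two lemmas and the inequalities of H\"older and Minkowski give
\[
\frac{h^0(\mathcal E_{k,m}\otimes L)}{\rk\mathcal E_{k,m}}\geqslant c\,t^d-C_0\bigl\langle(1+|\lambda-\mu\one|)^d\bigr\rangle\geqslant c\,t^d-C_0\Bigl(1+\frac{C_2\ell t}{h_k}\Bigr)^d.
\]
Since $h_k\to\infty$, this is positive if we choose first $k$ and then $t$ large.
\end{proof}

\subsection{A Uniform Estimate on the Unit Disc}
If a holomorphic disc $G$ omits $B$, then $Q(G):=Q(j_kG)$ is a holomorphic section of $G^*L$. We need the lemma on the logarithmic derivative for $Q(G)$, with constants independent of $G$.

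\begin{pro}\label{pro:disc}
Let $Q$ be as in Proposition~\ref{pro:exist}. There is a proper algebraic subset $W_0\subset W$ such that each compact set $P\subset W\setminus W_0$ admits a constant $C$ with the following property. If $G\colon\overline\D\to W$ is holomorphic, $G(\D)\cap B=\emptyset$, $G(0)\in P$, $Q(G)(0)\neq0$ and $\frac12\leqslant\rho<1$, then
\[
T_G(\rho,K_W+B)\leqslant\frac{T_G(1,H)}{\ell}+C\Bigl(1+\log^+\frac1{\|Q(G)(0)\|}+\log\bigl(1+T_G(1,H)\bigr)+\log\frac1{1-\rho}\Bigr).
\]
\end{pro}

\begin{proof}
Write each of the finitely many chart functions $x$ as a quotient of two sections of a line bundle. Let $W_0$ be the union of the zero sets of these sections. Put $h=x\circ G$ and $\Lambda=1+T_G(1,H)$. Formula \eqref{eq:jensen}, applied to the two sections, gives
\[
\int_0^{2\pi}\bigl|\log|h(e^{i\theta})|\bigr|\,d\theta+\sum_w\log\frac1{|w|}\leqslant C\Lambda.
\]
Here $w$ runs over the zeros and poles of $h$ in $\D$, with multiplicities. By the Poisson--Jensen formula,
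\[
(\log h)'(z)=\int_0^{2\pi}\frac{2e^{i\theta}\log|h(e^{i\theta})|}{(e^{i\theta}-z)^2}\,\frac{d\theta}{2\pi}+\sum_w\pm\frac{1-|w|^2}{(z-w)(1-\bar wz)}.
\]
Differentiate, and use $1-|w|^2\leqslant2\log(1/|w|)$. For $|z|=\rho$ and $1\leqslant j\leqslant k$ we obtain
\[
|(\log h)^{(j)}(z)|\leqslant\frac C{(1-\rho)^{2j}}\Bigl(\Lambda+\sum_{|w|<(1+\rho)/2}|z-w|^{-j}\Bigr).
\]
The last sum has at most $C\Lambda/(1-\rho)$ terms, and the mean of $|z-w|^{-1/2}$ on $|z|=\rho$ is bounded. Hence the mean of $|(\log h)^{(j)}|^{1/(2j)}$ on this circle is at most $C\Lambda(1-\rho)^{-2}$.

Cover $W$ by compact subsets of the charts. This gives
\[
\|Q(G)\|\leqslant C\prod_{x,j}\bigl(1+|(\log x\circ G)^{(j)}|\bigr)^m.
\]
By the concavity of the logarithm, the mean of $\log\|Q(G)\|$ on $|z|=\rho$ is at most $C\bigl(1+\log\Lambda+\log\frac1{1-\rho}\bigr)$. Now apply \eqref{eq:jensen} to $\sigma=Q(G)$, discard the nonnegative left side, and divide by $\ell t$.
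\end{proof}

\section{\bf Stein Domains Separating the Oka-1 Properties}\label{sec:examples}

The domains of Theorem~\ref{thm:examples} are thin neighborhoods of a ball together with countably many algebraic sets. Wold \cite{Wol05} constructed Fatou--Bieberbach domains containing countably many given subvarieties. Our domains are kept thin enough to exclude prescribed families of maps. Spaces of holomorphic maps carry the compact-open topology.

\begin{lem}\label{lem:thicken}
Let $\Gamma\subset\C^n$ be algebraic, and let $K$ be a polynomially convex compact subset of a closed ball $\mathbb B$. Consider finitely many closed families $\cV_i\subset\OO(M_i,\C^n)$, where the $M_i$ are Riemann surfaces. Suppose that no member of these families has image in $K$ or in $\Gamma$. Then $K'=K\cup(\Gamma\cap\mathbb B)$ has a polynomially convex compact neighborhood which contains the image of no member.
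\end{lem}

\begin{proof}
Given $x\in\mathbb B\setminus K'$, choose polynomials $p,h$ with $p(x)=h(x)=1$, $\sup_K|p|<1$ and $h|_\Gamma=0$. For large $N$, the polynomial $hp^N$ separates $x$ from $K'$. Thus $K'$ is polynomially convex, and it has a basis of polynomially convex compact neighborhoods.

If the assertion failed, Montel's theorem would give some $f\in\cV_i$ with $f(M_i)\subset K'$. As $f(M_i)\not\subset\Gamma$, the set $f^{-1}(\Gamma)$ is discrete. By continuity $f(M_i)\subset K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
In case (a), let $Z_1,Z_2,\dots$ be the images of the nonconstant polynomial maps $\C\to\C^n$ with coefficients in $\mathbb Q(i)$. In case (b), let them be the zero sets of the nonconstant polynomials on $\C^n$ with coefficients in $\mathbb Q(i)$. Their union is a null set. Choose compact sets $P_1,P_2,\dots$ in its complement which together cover almost all of $\C^n$. Let $K_1$ be the closed ball of radius $3$ about the origin.

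In case (a) we also use the annulus $M_0=\{1/20<|z|<20\}$ and the closed family
\[
\cV_0=\Bigl\{f\in\OO(M_0,\C^n):\ \Bigl|\int_{|z|=1}f_2\,df_1\Bigr|\geqslant1\Bigr\}.
\]
If $f(M_0)\subset K_1$, the Laurent coefficients of index $j$ are at most $3\cdot20^{-|j|}$ in modulus. The integral is then bounded by $36\pi\sum_{j\geqslant1}j\,400^{-j}<1$. If $f$ is nonconstant with image in some $Z_j$, it factors through the normalization $\C\to Z_j$. The integral then vanishes, because holomorphic $1$-forms on $\C$ are exact. So no member of $\cV_0$ has image in $K_1$ or in a finite union of the $Z_j$.

\smallskip\noindent{\bf Construction.} Given $K_j$, choose $R_j>j$ with $K_j\subset\{|x|<R_j\}$, and put
\[
\cV_j=\{f\in\OO(\D,\C^n):\ f(0)\in P_j,\ |f'(0)|\geqslant R_j\}.
\]
No member of $\cV_j$ has image in $K_j$, by Cauchy's estimate, or in $\bigcup_iZ_i$, by the choice of $P_j$. Apply Lemma~\ref{lem:thicken} to $K_j$, the set $Z_1\cup\dots\cup Z_j$, the ball $\{|x|\leqslant R_j\}$, and all families defined so far. Call the resulting neighborhood $K_{j+1}$.

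The union $\Omega=\bigcup_jK_j$ is open and contains every $Z_j$. It contains all complex lines defined over $\mathbb Q(i)$, so it is connected. It is exhausted by polynomially convex compact sets, so it is Stein. By construction, no member of any $\cV_j$ has relatively compact image in $\Omega$.

If $f\colon\D\to\Omega$ is holomorphic and $f(0)\in P_j$, then $z\mapsto f(z/2)$ does not belong to $\cV_j$. Hence $|f'(0)|<2R_j$. The Kobayashi--Royden pseudometric is therefore nondegenerate almost everywhere. At such a point no entire curve has nonzero derivative, so $\Omega$ is not Oka-1.

\smallskip\noindent{\bf Case (a).} Every holomorphic map $\overline\D\to\Omega$ is a uniform limit of nonconstant polynomial maps over $\mathbb Q(i)$. These are entire curves in $\Omega$, so $\Omega$ is weak Oka-1.

The map $f(z)=(z,1/z,0,\dots,0)$ sends the Runge set $\{1/2\leqslant|z|\leqslant2\}\subset\C^*$ into $K_1$. It extends to a continuous map $\C^*\to K_1$, and $\int_{|z|=1}f_2\,df_1=2\pi i$. A holomorphic map $\C^*\to\Omega$ close to $f$ on this set would restrict to a member of $\cV_0$ with relatively compact image. This is impossible.

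\smallskip\noindent{\bf Case (b).} We use the following criterion \cite[Proposition 2.7(a)]{AF25}. Let $K\subset K'$ be piecewise smoothly bounded compact sets in an open Riemann surface, with $K'$ obtained by attaching a disc to $K$ along one boundary arc. If holomorphic maps $f\colon K\to\Omega$ can always be approximated by holomorphic maps $K'\to\Omega$, then $\Omega$ has the Oka-1 property with approximation.

Embed a neighborhood of $K'$ in a compact Riemann surface, and remove one point from each component of the complement of $K'$. This gives an affine algebraic curve $\mathcal C$ in which $K$ is Runge. Approximate $f$ by a regular map $\mathcal C\to\C^n$. Such a map is a linear projection of a closed embedding $\mathcal C\subset\C^N$. As $n\geqslant3$, a generic nearby projection gives a closed embedding $F\colon\mathcal C\to\C^n$.

The conormal bundle of $F(\mathcal C)$ has rank at least two. So a generic linear combination $p$ of generators of the ideal of $F(\mathcal C)$ has $dp\neq0$ along $F(\mathcal C)$. Choose a holomorphic $v\colon\mathcal C\to\C^n$ with $dp_F(v)=1$. Let $\tilde p$ be a polynomial over $\mathbb Q(i)$ of the same degree, close to $p$. By the implicit function theorem, $\tilde p(F+\tau v)=0$ has a small holomorphic solution $\tau$ on $K'$. The map $F+\tau v$ approximates $f$ on $K$ and sends $K'$ into some $Z_j\subset\Omega$.
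\end{proof}

\section{\bf Proof of the Main Theorem}\label{sec:main}

\subsection{Technical Preparations}
Let $(Y,\Delta)$ be an orbifold pair with $K_Y+\Delta$ big, and let $A$ be very ample on $Y$. Choose positive integers $N_0,c_0$ and an effective divisor $E_0$ such that
\begin{equation}\label{eq:big}
N_0(K_Y+\Delta)\sim A+E_0,\qquad c_1(D-\Delta)\leqslant c_0\,c_1(A).
\end{equation}
Let $s_\alpha$ be the canonical section of $\OO(D_\alpha)$. Put $I=\{(\alpha,i):m_\alpha\leqslant i<2m_\alpha\}$. The Campana space of $(Y,\Delta)$ \cite{BJ26} is
\[
W^\circ=\Bigl\{(y,u,b):\ y\in Y,\ \ u_\alpha\in\OO(D_\alpha)_y\setminus\{0\},\ \ b\in\C^I,\ \ \frac{s_\alpha(y)}{u_\alpha}=\prod_{i=m_\alpha}^{2m_\alpha-1}b_{\alpha,i}^{\,i}\ \text{ for all }\alpha\Bigr\}.
\]
Since $D$ has normal crossings, the functions $s_\alpha(y)/u_\alpha$ have independent differentials at every point $(y,u)$. Thus $W^\circ$ is smooth and $b\colon W^\circ\to\C^I$ is a submersion. In particular, the open set
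\[
U=b^{-1}\bigl((\C^*)^I\bigr)\cong(Y\setminus D)\times(\C^*)^I
\]
is dense in $W^\circ$.

By resolution of singularities \cite{Hir64}, choose a smooth projective compactification $W$ of $W^\circ$ with simple normal crossing boundary $B$. We may assume that $y$ and the $b_\iota$, $\iota\in I$, extend to morphisms $\pi\colon W\to Y$ and $b_\iota\colon W\to\PP^1$. Put $H_\iota=b_\iota^*(0)$, and fix a very ample divisor $H$ on $W$.

\begin{lem}
There are effective divisors $E_1,E_2$ on $W$ and an integer $N_1\geqslant1$ such that
\begin{align}
K_W+B+\sum_\iota H_\iota&\sim\pi^*(K_Y+D)+E_1,\label{eq:canonical}\\
N_1\Bigl(\pi^*A+\sum_\iota H_\iota\Bigr)&\sim H+E_2.\label{eq:ample}
\end{align}
\end{lem}

\begin{proof}
Let $\eta$ be a local generator of $\OO(K_Y+D)$. The top-degree form $\pi^*\eta\wedge\bigwedge_\iota db_\iota/b_\iota$ is nonzero and regular on $U$. Being a product of logarithmic forms, it has at most a simple pole along each prime divisor in $W\setminus U$. Each such divisor lies in $B$ or in some $H_\iota$. This gives \eqref{eq:canonical}.

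The morphism $W\to Y\times(\PP^1)^I$ is birational, so $\pi^*A+\sum H_\iota$ is big. This gives \eqref{eq:ample}.
\end{proof}

Now put
\[
\ell=2N_0N_1(1+c_0),
\]
and take $k$ and $Q$ from Proposition~\ref{pro:exist}. Enlarge the set $W_0$ of Proposition~\ref{pro:disc} so that it contains $W\setminus U$, $\pi^{-1}(E_0)$, $E_1$ and $E_2$.

Using the coordinates $b_\iota(0)$ and $v_{\iota j}=(\log b_\iota)^{(j)}(0)/j!$ for $1\leqslant j\leqslant k$, we identify
\[
J_kU=J_k(Y\setminus D)\times(\C^*)^I\times\C^{k|I|}.
\]
On $J_kU$, the section $Q$ is a nonzero polynomial $Q(\xi,a,v)$ in $v$. Its coefficients are regular sections of the pullback of $L$ to $J_k(Y\setminus D)\times(\C^*)^I$. Fix a monomial in $v$ of maximal total degree whose coefficient $\gamma(\xi,a)$ is not identically zero.

Call $(\xi,a)$ \emph{good} if $\gamma(\xi,a)\neq0$, the first derivative of $\xi$ is nonzero, and the underlying point of $U$ lies outside $W_0$. Good pairs form a nonempty Zariski open set. Its projection to $J_kY$ is also nonempty and Zariski open. We define $\Sigma$ as the complement of this projection.

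\subsection{A Landau Theorem for Orbifold Discs}
We write $\Area_g(r)=\int_{\D_r}g^*c_1(A)$. The heart of the proof is the following inequality.

\begin{pro}\label{pro:key}
For each compact set $\cK\subset J_kY\setminus\Sigma$ there is $C$ such that every orbifold disc $g\colon\overline\D\to Y$ with $j_kg(0)\in\cK$ satisfies
\[
T_g(1,A)\leqslant C\bigl(1+\log(1+\Area_g(1))\bigr).
\]
\end{pro}

By a finite covering of $\cK$, we may assume that there is one $a\in(\C^*)^I$ such that $(\xi,a)$ is good for all $\xi\in\cK$. Below, $C$ denotes constants which may depend on $\cK$ and $a$, but not on $g$. Put $T=T_g(1,A)$ and $\xi=j_kg(0)$.

\subsection*{Trick 1: Factor the Zeros by Blaschke Products}
Every integer which is at least $m_\alpha$ is a sum of integers from the interval $[m_\alpha,2m_\alpha)$. Since $g$ is an orbifold disc, for $w\in\D$ we can write
\[
\ord_wg^*D_\alpha=\sum_{i=m_\alpha}^{2m_\alpha-1}i\,n_{\alpha,i}(w),\qquad n_{\alpha,i}(w)\in\mathbb Z_{\geqslant0}.
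\]
Only finitely many $n_\iota(w)$ are nonzero, and $n_\iota(0)=0$. Define
\[
\Pi_\iota(z)=\prod_{w\in\D\setminus\{0\}}\Bigl(\frac{w-z}{w(1-\bar wz)}\Bigr)^{n_\iota(w)},\qquad\Lambda_\iota=\sum_{w\in\D\setminus\{0\}}n_\iota(w)\log\frac1{|w|}.
\]
Then $\Pi_\iota(0)=1$ and $|\Pi_\iota|\leqslant e^{\Lambda_\iota}$ on $\overline\D$. We have $\sum_in_{\alpha,i}(w)\leqslant\ord_wg^*D_\alpha/m_\alpha$ and $D-\Delta=\sum D_\alpha/m_\alpha$. Hence \eqref{eq:fmt} gives
\begin{equation}\label{eq:count}
\sum_\iota\Lambda_\iota\leqslant T_g(1,D-\Delta)+C.
\end{equation}

\subsection*{Trick 2: Make the Auxiliary Jets Generic}
For $v'\in\C^{k|I|}$ with all $|v'_{\iota j}|\leqslant1$, put
\[
b_\iota(z)=a_\iota\,\Pi_\iota(z)\exp\Bigl(\sum_{j=1}^kv'_{\iota j}z^j\Bigr).
\]
The map $(g,b)$ lifts to a holomorphic map $G\colon\overline\D\to W$, because $W$ is projective and $(g,b)(0)\in U$. On $\D$, the quotient $u_\alpha=s_\alpha(g)/\prod_ib_{\alpha,i}^{\,i}$ has neither zeros nor poles. Therefore $G(\D)\subset W^\circ$. The point $G(0)=(g(0),a)$ stays in a fixed compact subset of $W\setminus W_0$.

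The jet $j_kG(0)$ is $(\xi,a,v^0+v')$, where $v^0$ comes from the $\Pi_\iota$. We have no bound on $v^0$. However, a translation does not change the top-degree coefficients of a polynomial. So $\gamma(\xi,a)$ is a coefficient of $v'\mapsto Q(\xi,a,v^0+v')$. By Cauchy's estimate on the unit polydisc, we can choose $v'$ such that
\begin{equation}\label{eq:generic}
\|Q(G)(0)\|\geqslant\|\gamma(\xi,a)\|\geqslant1/C.
\end{equation}

\subsection*{Trick 3: Compare the Characteristic Functions}
Apply \eqref{eq:jensen} to the section of $\OO_{\PP^1}(1)$ vanishing at $\infty$. The functions $b_\iota$ have no poles, and $|b_\iota|\leqslant Ce^{\Lambda_\iota}$. So $T_G(r,H_\iota)\leqslant\Lambda_\iota+C$ for $0<r\leqslant1$. With \eqref{eq:count} and \eqref{eq:big}, this yields
\begin{equation}\label{eq:aux}
\sum_\iota T_G(r,H_\iota)\leqslant T_g(1,D-\Delta)+C\leqslant c_0T+C.
\end{equation}
Then \eqref{eq:ample} and \eqref{eq:fmt} give
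\begin{equation}\label{eq:height}
T_G(1,H)\leqslant N_1(1+c_0)T+C=\frac{\ell\,T}{2N_0}+C.
\end{equation}

Choose $\rho$ with $1-\rho=1/(2+\Area_g(1))$. The kernels defining $T_g(1,\cdot)$ and $T_g(\rho,\cdot)$ differ by at most $\log(1/\rho)\leqslant2(1-\rho)$. Using this, and then \eqref{eq:canonical} and \eqref{eq:fmt}, we find
\[
T_g(1,K_Y+D)\leqslant T_g(\rho,K_Y+D)+C\leqslant T_G(\rho,K_W+B)+\sum_\iota T_G(\rho,H_\iota)+C.
\]
By the first inequality in \eqref{eq:aux}, it follows that
\[
T_g(1,K_Y+\Delta)\leqslant T_G(\rho,K_W+B)+C.
\]
Proposition~\ref{pro:disc}, together with \eqref{eq:generic} and \eqref{eq:height}, now gives
\[
T_g(1,K_Y+\Delta)\leqslant\frac T{2N_0}+C\bigl(1+\log(1+T)+\log(1+\Area_g(1))\bigr).
\]
On the other hand, $T\leqslant N_0T_g(1,K_Y+\Delta)+C$ by \eqref{eq:big} and \eqref{eq:fmt}. Absorbing the terms $T/2$ and $C\log(1+T)$ into the left side proves Proposition~\ref{pro:key}.\qed

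\subsection*{Trick 4: Cover a Large Disc Without Changing the Jet}
We now prove Theorem~\ref{thm:landauY}. Let $g\colon\D_R\to Y$ be an orbifold disc with $j_kg(0)\in\cK$, and put $T(r)=T_g(r,A)$. For $1<r<R$, consider
\[
\psi_r(z)=\frac{z(1+rz^k)}{1+z^k/r}=z+O(z^{k+1}).
\]
The function $\psi_r/r$ is a Blaschke product of degree $k+1$. For $w\in\D_r\setminus\{0\}$ we have $\sum_{\psi_r(z)=w}\log(1/|z|)=\log(r/|w|)$. Thus $g\circ\psi_r\colon\overline\D\to Y$ is an orbifold disc with the same $k$-jet at the origin as $g$, and
\[
T_{g\circ\psi_r}(1,A)=T(r),\qquad\Area_{g\circ\psi_r}(1)=(k+1)\Area_g(r)=(k+1)\,rT'(r).
\]
Proposition~\ref{pro:key} gives $C_*>0$, depending only on $\cK$, with
\begin{equation}\label{eq:ode}
T(r)\leqslant C_*\bigl(1+\log(1+rT'(r))\bigr)\qquad(1<r<R).
\end{equation}

The derivative $g'(0)$ is bounded away from zero in terms of $\cK$. So there is a section $\sigma$ of $A$ with $\|\sigma\|\leqslant1$, $\sigma(g(0))=0$ and $\|(\sigma\circ g)'(0)\|\geqslant1/C$. Formula \eqref{eq:jensen} for $(\sigma\circ g)(z)/z$ gives $T(r)\geqslant\log r-C$. Hence there is $r_1>1$, depending only on $\cK$, such that $T(r)\geqslant2C_*$ for $r_1\leqslant r<R$. In this range, \eqref{eq:ode} implies
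\[
rT'(r)\geqslant\tfrac12e^{T(r)/C_*-1},\qquad\text{that is,}\qquad-r\frac d{dr}e^{-T(r)/C_*}\geqslant\frac1{2eC_*}.
\]
Integrating, we get $R\leqslant r_1\exp(2eC_*)$. This proves Theorem~\ref{thm:landauY}.\qed

\subsection{From Orbifolds to Non-special Manifolds}
Let $X$ be compact and not special. Then it has a meromorphic fibration of general type. We recall Campana's choice of a convenient model \cite{Cam04}.

Start with a holomorphic model $X_0\to Y_0$, where $X_0$ is a smooth modification of $X$. The base carries a big divisor, so it is Moishezon, and we may take it smooth and projective. By Hironaka's flattening theorem \cite{Hir75}, there is a projective modification $Y\to Y_0$ such that the main component $X_1$ of $X_0\times_{Y_0}Y$ has equidimensional fibers over $Y$. After further blow-ups, $Y$ is smooth and $X_1\to Y$ is smooth outside a simple normal crossing divisor $D\subset Y$.

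Let $X'\to X_1$ be a resolution which is an isomorphism over the regular locus. Denote by $\varphi\colon X'\to Y$ the resulting fibration. Then $\Delta=\Delta_\varphi$ is supported on $D$, and $K_Y+\Delta$ is big by Definition~\ref{def:special}.

The modification $X'\to X$ is an isomorphism over the complement of an analytic set $S\subset X$ of codimension at least two. Suppose that a prime divisor of $X'$ has image of codimension at least two in $Y$. By equidimensionality it is contracted in $X_1$, so it lies over $S$.

Consequently $\varphi$ is holomorphic on $X\setminus S$, and there every component of $\varphi^*D_\alpha$ has multiplicity at least $m_\alpha$. So if $f$ is a disc in $X\setminus S$ with $\varphi(f(0))\notin D$, then $\varphi\circ f$ is an orbifold disc of $(Y,\Delta)$.

\subsection*{Trick 5: Move the Disc off the Exceptional Set}
Take $k$ and $\Sigma$ as constructed above for $(Y,\Delta)$. Recall that $\Sigma$ contains all jets based on $D$. Put
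\[
\cG=\{\xi\in J_k(X\setminus S):\ \varphi_*\xi\notin\Sigma\}.
\]
This set is open. It is dense, since $\varphi_*$ is a submersion over the dense set where $\varphi$ is one.

Given a compact set $\cK\subset\cG$, choose a compact neighborhood $\cK'\subset\cG$ of it. Let $R$ be the radius given by Theorem~\ref{thm:landauY} for $\varphi_*\cK'$. Suppose that $f\colon\D_{3R}\to X$ is holomorphic and $j_kf(0)\in\cK$.

The graph of $f$ has a Stein neighborhood \cite{Siu76}. Hence there are a Euclidean ball $\mathbb B$ about $0$ and a holomorphic submersion $F\colon\D_{2R}\times\mathbb B\to X$ with $F(\cdot,0)=f$; see \cite[Remark 2.8]{AF25}. The analytic set $F^{-1}(S)$ has dimension less than $\dim\mathbb B$, so its projection to $\mathbb B$ is a null set.

For almost every small $\tau\in\mathbb B$, the disc $F(\cdot,\tau)$ therefore avoids $S$ and has its $k$-jet in $\cK'$. Then $\varphi\circ F(\cdot,\tau)$ contradicts the choice of $R$. This proves Theorem~\ref{thm:landauX}.\qed

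\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be weak Oka-1, and let $h\colon Z\to X$ be holomorphic and a submersion at some point. Suppose that $X$ is not special, and take $\cG$ from Theorem~\ref{thm:landauX}. The map $h_*\colon J_kZ\to J_kX$ is open over that point, and $\cG$ is dense. So some small closed disc $f_0$ in $Z$ satisfies $j_k(h\circ f_0)(0)\in\cG$.

Approximate $f_0$ by an entire curve $f\colon\C\to Z$. Since $\cG$ is open, $j_k(h\circ f)(0)\in\cG$ if the approximation is close enough. This contradicts Theorem~\ref{thm:landauX}, applied to the compact set consisting of this one jet.
\end{proof}

\section{\bf Open Problems}\label{sec:open}

The domains of Section~\ref{sec:examples} become arbitrarily thin, and we know of no way to imitate this on a compact manifold.

\begin{ques}
Is every compact weak Oka-1 manifold Oka-1?
\end{ques}

By Theorem~\ref{thm:main}, the K\"ahler case would follow if all special compact K\"ahler manifolds were Oka-1. The two Oka-1 properties would then both characterize specialness.

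\begin{ques}
Does Theorem~\ref{thm:landauX} hold with $k=1$?
\end{ques}

Our order $k$ is very large, because the estimate of Lemma~\ref{lem:concentration} improves only like $1/\log k$. A positive answer would show that no compact non-special manifold carries a dense entire curve whose tangent vectors are dense. The present method gives differential equations for entire curves, but not their algebraic degeneracy.

\end{document}
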